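\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\DeclareMathOperator*{\Res}{Res}
\newcommand{\bc}{\mathbb{C}}
\newcommand{\cb}{\mathcal{B}}
\newcommand{\cf}{\mathcal{F}}
\newcommand{\LKS}{\mathcal{L}_{\mathrm{KS}}}
\newcommand{\GM}{\nabla^{\mathrm{GM}}}
\newcommand{\ii}{\mathrm{i}}

\title{A quadratic equation for deformations of curves in symplectic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chaimanowong, Norbury, Swaddle and Tavakol proved that genus zero topological recursion on a curve in a foliated symplectic surface computes the periods of all nearby curves, and that the cubic tensor of the associated Airy structure descends to the Donagi--Markman cubic. We give a short proof of both results. It rests on the fact that the local equation of a nearby curve restricts to a holomorphic function on the original curve. This fact yields both the residue constraints of Kontsevich and Soibelman and the genus zero recursion. No variational formula is needed.
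\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Sigma$ be a smooth, compact, connected curve of genus $g$ in a complex surface $X$ with holomorphic symplectic form $\Omega_X$. Building on work of Kontsevich and Soibelman \cite{KS}, Chaimanowong, Norbury, Swaddle and Tavakol \cite{CNST} showed how to read the periods of the deformations of $\Sigma\subset X$ from topological recursion on the single curve $\Sigma$. In this paper we derive their two main theorems from one algebraic identity.

The map $\nu\mapsto\Omega_X(\cdot,\nu)|_{T\Sigma}$ gives an exact sequence
\begin{equation}\label{ext}
0\to T\Sigma\to TX|_\Sigma\to K_\Sigma\to 0 .
\end{equation}
As in \cite{KS,CNST}, we work on the space $\cb$ of embedded curves close to $\Sigma$. It is a complex manifold of dimension $g$, and at each point \eqref{ext} induces an isomorphism $\phi:T_{[\Sigma']}\cb\to H^0(\Sigma',K_{\Sigma'})$. Let $[\theta]$ be the local section of the bundle of cohomology groups $H^1(\Sigma';\bc)$ determined by
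\begin{equation}\label{cohtheta}
\GM[\theta]=\phi,\qquad [\theta]([\Sigma])=0,
\end{equation}
where $\GM$ is the Gauss--Manin connection. Fix a symplectic basis $a_i,b_i$ of $H_1(\Sigma;\mathbb{Z})$, with normalised holomorphic differentials $\omega_i$ and period matrix $\tau_{ij}$. The functions $z^i=\oint_{a_i}[\theta]$ are coordinates on $\cb$, and $\phi(\partial/\partial z^i)=\omega_i$ on every curve $\Sigma_z$ of the family. We sum over repeated indices and write $\oint_{\hat b_i}=-\frac{1}{2\pi\ii}\oint_{b_i}$.

Suppose that $X$ carries a holomorphic foliation $\cf$ by curves, nonsingular along $\Sigma$ and tangent to $\Sigma$ at a finite set $R$, each tangency being simple. Local coordinates $(u,v)$ on $X$ are called \emph{FD coordinates} if $\Omega_X=du\wedge dv$ and $u$ is constant on leaves. Any two such systems are related by
\begin{equation}\label{FD}
(u,v)\mapsto\bigl(f(u),\,v/f'(u)+h(u)\bigr).
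\end{equation}
Near $\alpha\in R$ we always use FD coordinates centred at $\alpha$. These data define correlators $\omega_{0,n}$ by topological recursion \cite{EO}, which is recalled in Section~\ref{sec:TR}.

Let $W$ be the space of residueless Laurent series differentials at the points of $R$. It has the symplectic form
\[
\Omega_W(\eta_1,\eta_2)=\sum_{\alpha\in R}\Res_\alpha f_1\eta_2,\qquad df_1=\eta_1,
\]
and the subspace $L\subset W$ of series without poles is Lagrangian. Let $G_\Sigma$ be the space of residueless meromorphic differentials on $\Sigma$ with poles only in $R$, and let $V_\Sigma\subset G_\Sigma$ be the subspace with vanishing $a$-periods. We use the same letter for such a differential and its expansion in $W$. The \emph{quadratic Lagrangian} $\LKS$ is the formal germ at $0\in W$ cut out by the residue constraints
\begin{equation}\label{rescon}
\Res_\alpha\Bigl(v+\frac{\eta}{du}\Bigr)^{k}u^m\,du=0,\qquad k=1,2,\quad m\geq0,\quad\alpha\in R .
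\end{equation}

\begin{theorem}[\cite{CNST}]\label{thetathm}
The formal series
\begin{equation}\label{theta}
\theta=z^i\omega_i-\sum_{n\geq2}\frac{z^{i_1}\cdots z^{i_n}}{n!}\oint_{\hat b_{i_1}}\!\cdots\oint_{\hat b_{i_n}}\omega_{0,n+1}
\end{equation}
has coefficients in $G_\Sigma$ and the following properties.
\begin{enumerate}
\item It takes values in $\LKS$, and identifies the formal neighbourhood of $[\Sigma]\in\cb$ with $\LKS\cap G_\Sigma$.
\item Its cohomology class is the Taylor series of $[\theta]$. In particular, this class converges near $z=0$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{taucor}
For $n\geq1$ the derivatives of the period matrix at $[\Sigma]$ are
\[
\frac{\partial^n\tau_{ij}}{\partial z^{k_1}\cdots\partial z^{k_n}}
=2\pi\ii\oint_{\hat b_i}\oint_{\hat b_j}\oint_{\hat b_{k_1}}\!\cdots\oint_{\hat b_{k_n}}\omega_{0,n+2}.
\]
\end{corollary}

The second theorem compares two cubic tensors. We will see that $W=L\oplus V_\Sigma$ and that $\LKS$ is the graph of a formal map
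\begin{equation}\label{graph}
L\to V_\Sigma,\qquad \ell\mapsto\tfrac12A_\Sigma(\ell,\ell)+O(\ell^3),
\end{equation}
with $A_\Sigma$ symmetric and bilinear. Pairing $\xi\in V_\Sigma$ with $L$ by $\Omega_W(\xi,\cdot)$ turns $A_\Sigma$ into an element of $V_\Sigma^{\otimes3}$. This is the cubic tensor of the Airy structure of $\Sigma$. It is normalised here as the second derivative of the graph, as in the proof in \cite[\S4]{CNST}, so its components are $2a_{ijk}$ in the notation used there.

The \emph{Donagi--Markman cubic} \cite{DM} comes from the extension class of \eqref{ext},
\[
e\in H^1(\Sigma,K_\Sigma^{-2})\cong H^0(\Sigma,K_\Sigma^3)^*.
\]
It is the trilinear form $\bar A_\Sigma(\eta_1,\eta_2,\eta_3)=\langle e,\eta_1\eta_2\eta_3\rangle$ on $H^0(\Sigma,K_\Sigma)$. Let $\overline V_\Sigma\subset H^1(\Sigma;\bc)$ consist of the classes with vanishing $a$-periods. The Riemann bilinear relations give
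\begin{equation}\label{bilinear}
\Omega_W(\xi,\omega_k)=\oint_{\hat b_k}\xi,\qquad \xi\in V_\Sigma .
\end{equation}
We identify $\overline V_\Sigma$ with $H^0(\Sigma,K_\Sigma)^*$ by the right hand side, so that $\bar A_\Sigma\in\overline V_\Sigma^{\otimes3}$.

\begin{theorem}[\cite{CNST}]\label{main}
The map $V_\Sigma^{\otimes3}\to\overline V_\Sigma^{\otimes3}$ induced by taking cohomology classes sends $A_\Sigma$ to $\bar A_\Sigma$. Viewed as a bilinear map from $H^0(\Sigma,K_\Sigma)$ to $\overline V_\Sigma$, this tensor is $(\omega_i,\omega_j)\mapsto\GM_{\partial/\partial z^i}[\omega_j]$.
\end{theorem}

Thus the theorem holds for both descriptions of the Donagi--Markman cubic used in \cite{CNST}. The residue constraints and Corollary~\ref{taucor} differ by a sign from their printed form there; Remark~\ref{signs} explains why and translates between the conventions.

The proofs use one quadratic expression. If $\sigma$ is the local involution of $\Sigma$ at $\alpha\in R$ which preserves $u$, put
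\[
Q(\eta)=\frac{\eta\cdot\sigma^*\eta}{(v-\sigma^*v)\,du}.
\]
We show that the condition
\begin{equation}\label{key}
\eta-Q(\eta)\ \text{ is holomorphic at each point of }R
\end{equation}
is equivalent to the residue constraints, and that its solution in $G_\Sigma$ with $a$-periods $z^i$ is the series \eqref{theta}. It is also satisfied by the differential $\Theta$ which measures the distance from $\Sigma$ to $\Sigma_z$ along the leaves. The reason is that $\Theta-Q(\Theta)$ is, up to a holomorphic factor, the local equation of $\Sigma_z$ restricted to $\Sigma$.

For $X=T^*C$, Corollary~\ref{taucor} is due to Baraglia and Huang \cite{BH}; see also Bertola and Korotkin \cite{BK}. The arguments in \cite{BH} and \cite{CNST} start from Rauch's formula for the variation of the Bergman kernel and pass to the variational formula of Eynard and Orantin for the correlators. The proof of Theorem~\ref{main} in \cite{CNST} then differentiates vector fields along $\theta$. The closest earlier argument to ours is that of Chaimanowong \cite{Cha}, who follows \cite{KS}. He avoids Rauch's formula by developing an analytic version of the Airy structure and using the comparison between its abstract recursion and that of Eynard and Orantin.

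Several ingredients below are borrowed. The differential $\Theta$, and the fact that it obeys the residue constraints, come from \cite{KS,CNST,Cha}. Solving loop equations by prescribing principal parts is the method of Borot, Eynard and Orantin \cite{BEO}. Combining the loop equations into one, by evaluating a characteristic polynomial on one sheet, is a device behind the Bouchard--Eynard recursion \cite{BE} and the master loop equation of \cite{BKS}. Our \v Cech calculation is close to the Kodaira--Spencer calculation in \cite[\S6]{BH}. The contribution here is to apply the single equation \eqref{key} directly to $\Theta$. This removes the variational formulae, the theory of Airy structures and the symmetry theorem for correlators from the proof. We use only Weierstrass preparation and classical facts about compact Riemann surfaces.

Section~\ref{sec:TR} rewrites the genus zero recursion as a quadratic equation. Section~\ref{sec:lag} treats $\LKS$ and proves the first parts of Theorems~\ref{thetathm} and~\ref{main}, without deforming $\Sigma$. Section~\ref{sec:def} constructs $\Theta$ and completes the proofs.

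\section{Topological recursion as a quadratic equation}\label{sec:TR}

At $\alpha\in R$ the tangency is simple, so $\Sigma$ has a local coordinate $t$ with $u=t^2$, and $v'(0)\neq0$ where $v'=dv/dt$. The involution is $\sigma(t)=-t$. The differential $du/(v-\sigma^*v)$ is therefore holomorphic and nonzero at $\alpha$. We allow $R$ to be empty, in which case $W=V_\Sigma=0$.

\subsection{Principal parts}
Let $B(p,q)$ be the Bergman kernel of $\Sigma$ \cite{Fay}. It is the symmetric bidifferential whose only pole is on the diagonal, where it equals $dt(p)\,dt(q)/(t(p)-t(q))^2$ up to holomorphic terms, and whose $a$-periods vanish. It satisfies $\oint_{\hat b_i}B(p,\cdot)=-\omega_i(p)$. For $\eta\in W$ define
\[
\Pi\eta(p)=\sum_{\alpha\in R}\Res_{q=\alpha}\ \eta(q)\int_\alpha^qB(p,\cdot).
\]
For $p$ near $\alpha$, the integral expands as $\sum_{k\geq1}t(q)^k\,t(p)^{-k-1}dt(p)$ plus terms holomorphic in $p$. Hence $\Pi\eta$ lies in $V_\Sigma$ and has the same principal parts as $\eta$. Since a holomorphic differential is determined by its $a$-periods, it follows that $W=L\oplus V_\Sigma$, that $\Pi$ is the projection with kernel $L$, and that
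\begin{equation}\label{cauchy}
\eta=\Bigl(\oint_{a_i}\eta\Bigr)\omega_i+\Pi\eta\qquad\text{for }\eta\in G_\Sigma .
\end{equation}

The polarisation of $Q$ is given at each $\alpha$ by
\[
Q(\eta_1,\eta_2)=\frac{\eta_1\,\sigma^*\eta_2+\eta_2\,\sigma^*\eta_1}{2(v-\sigma^*v)\,du}.
\]
It is unchanged by \eqref{FD}. It changes sign under $\sigma^*$, so it has no residue, and $Q$ maps $W\times W$ to $W$.

\subsection{The genus zero correlators}
The recursion kernel near $\alpha$ is
\begin{equation}\label{kernel}
K(p,q)=-\frac12\,\frac{\int_{\sigma q}^qB(p,\cdot)}{(v(q)-v(\sigma q))\,du(q)}.
\end{equation}
The correlators are defined by $\omega_{0,2}=B$ and, for $S=\{1,\dots,n\}$ with $n\geq2$, by
\begin{equation}\label{rec}
\omega_{0,n+1}(p,p_S)=\sum_{\alpha\in R}\Res_{q=\alpha}K(p,q)
\sum_{\substack{I\sqcup J=S\\ I,J\neq\emptyset}}\omega_{0,|I|+1}(q,p_I)\,\omega_{0,|J|+1}(\sigma q,p_J).
\end{equation}
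They are visibly symmetric in $p_1,\dots,p_n$. In \eqref{theta} these are the variables that are integrated, along cycles which avoid $R$.

\begin{proposition}\label{fixed}
The series \eqref{theta} is the unique power series in $z$, with coefficients in $G_\Sigma$ and no constant term, such that
\begin{equation}\label{fixedpoint}
\theta=z^i\omega_i+\Pi Q(\theta).
\end{equation}
\end{proposition}

\begin{proof}
Write $\theta_n$ for the part of degree $n$ in $z$. Equation \eqref{fixedpoint} says that
\begin{equation}\label{degree}
\theta_1=z^i\omega_i,\qquad\theta_n=\sum_{k=1}^{n-1}\Pi Q(\theta_k,\theta_{n-k})\quad(n\geq2),
\end{equation}
so it has exactly one solution.

For the series \eqref{theta} and every $n\geq1$, the integral of $\omega_{0,n+1}$ over $z^i\hat b_i$ in each of its last $n$ variables is $-n!\,\theta_n$. Integrate \eqref{rec} in this way. The integrals commute with the residues because the cycles avoid $R$. Each of the $\binom nk$ subsets $I$ of size $k$ contributes $k!\,(n-k)!\,\theta_k\,\sigma^*\theta_{n-k}$, so
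\[
\theta_n(p)=\frac12\sum_{\alpha\in R}\Res_{q=\alpha}\Bigl(\int_\alpha^qB(p,\cdot)-\int_\alpha^{\sigma q}B(p,\cdot)\Bigr)\sum_{k=1}^{n-1}Q(\theta_k,\theta_{n-k})(q).
\]
Residues are invariant under $\sigma$ and $Q$ changes sign under $\sigma^*$, so the two terms in the bracket contribute equally. This is \eqref{degree}, and it shows inductively that $\theta_n$ has coefficients in $G_\Sigma$.
\end{proof}

\section{The quadratic Lagrangian}\label{sec:lag}

Points of a formal germ are taken with coefficients in the maximal ideal of a ring of formal power series, or of a quotient of such a ring. Residues and holomorphicity are then understood coefficientwise.

\subsection{Residue constraints}
For a differential $\eta$ on a punctured neighbourhood of $\alpha\in R$, or a Laurent series there, put $y=v+\eta/du$. Then
\[
v-y=-\frac{\eta}{du},\qquad v-\sigma^*y=(v-\sigma^*v)-\frac{\sigma^*\eta}{du}.
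\]
Multiplying these gives the identity on which the paper rests:
\begin{equation}\label{identity}
\eta-Q(\eta)=-(v-y)(v-\sigma^*y)\,\frac{du}{v-\sigma^*v}.
\end{equation}

\begin{lemma}\label{lagrangian}
A point $\eta$ of the formal neighbourhood of $0\in W$ lies on $\LKS$ if and only if $\eta-Q(\eta)\in L$, that is, if and only if $\Pi\eta=\Pi Q(\eta)$.
\end{lemma}

\begin{proof}
A Laurent series $f(t)$ satisfies $\Res_\alpha f\,u^m du=0$ for all $m\geq0$ exactly when $f+\sigma^*f$ has no pole. So \eqref{rescon} says that $y+\sigma^*y$ and $y^2+\sigma^*y^2$ have no pole. Equivalently, the even series $s_1=y+\sigma^*y$ and $s_2=y\,\sigma^*y$ have no pole.

By \eqref{identity}, $\eta-Q(\eta)$ has no pole exactly when $v^2-s_1v+s_2$ has none. This holds if $s_1$ and $s_2$ have no pole. Conversely, if it holds, taking odd parts shows that $s_1\,(v-\sigma^*v)$ has no pole. Then $s_1$ is even with at most a simple pole, so it has no pole, and neither does $s_2$.
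\end{proof}

In particular $\LKS$ does not depend on the FD coordinates. It agrees with the germ defined in the special coordinates of \cite{CNST}, in which $\Sigma=\{u=v^2\}$.

\begin{proof}[Proof of Theorem~\ref{thetathm}(1)]
By Lemma~\ref{lagrangian} and \eqref{cauchy}, a point $\eta$ of $G_\Sigma$ with $a$-periods $c^i$ lies on $\LKS$ if and only if $\eta=c^i\omega_i+\Pi Q(\eta)$. This equation determines $\eta$ successively modulo each power of the maximal ideal, and $\theta(c)$ solves it by Proposition~\ref{fixed}.
\end{proof}

\subsection{The tensor $A_\Sigma$ and the extension class}
Write $\eta=\ell+\xi$ with $\ell\in L$ and $\xi\in V_\Sigma$. By Lemma~\ref{lagrangian} the equation of $\LKS$ is $\xi=\Pi Q(\ell+\xi)$. Iteration solves this uniquely for $\xi=\Pi Q(\ell)+O(\ell^3)$. So $\LKS$ is a graph as in \eqref{graph}, with
\begin{equation}\label{A}
A_\Sigma(\ell_1,\ell_2)=2\,\Pi Q(\ell_1,\ell_2).
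\end{equation}

\begin{proof}[Proof of the first assertion of Theorem~\ref{main}]
For $\ell\in L$ let $\ell(\alpha)$ be the value of $\ell/dt$ at $\alpha$. Since $(v-\sigma^*v)\,du=(4v'(0)t^2+O(t^4))\,dt$, we have
\[
2Q(\ell_1,\ell_2)=-\frac{\ell_1(\alpha)\ell_2(\alpha)}{2v'(0)}\,\frac{dt}{t^2}+\text{holomorphic terms}.
\]
Thus $A_\Sigma=-\sum_\alpha\xi_\alpha^{\otimes3}/2v'(0)$, where $\xi_\alpha\in V_\Sigma$ has principal part $dt/t^2$ at $\alpha$ and no other pole. Moreover
\begin{equation}\label{Ares}
\Omega_W\bigl(A_\Sigma(\ell_1,\ell_2),\ell_3\bigr)
=\sum_{\alpha\in R}\frac{\ell_1(\alpha)\ell_2(\alpha)\ell_3(\alpha)}{2v'(0)}
=\sum_{\alpha\in R}\Res_\alpha\frac{\ell_1\ell_2\ell_3}{du\,dv}.
\end{equation}
By \eqref{bilinear}, the image of $A_\Sigma$ in $\overline V_\Sigma^{\otimes3}$ is the restriction of this trilinear form to $H^0(\Sigma,K_\Sigma)$.

Now compute $e$. The quotient map in \eqref{ext} sends $\partial_v$ to $du$ and $\partial_u$ to $-dv$. Over $\Sigma-R$ the foliation splits the sequence, by $\eta\mapsto(\eta/du)\,\partial_v$. On a small disc around $\alpha\in R$ it is split by $\eta\mapsto-(\eta/dv)\,\partial_u$. The first splitting minus the second is
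\[
\eta\mapsto\frac{\eta}{du\,dv}\,\bigl(du\,\partial_u+dv\,\partial_v\bigr),
\]
and on $\Sigma$ the bracket is the identity of $T\Sigma$. So $e$ is represented by the \v Cech cocycle $1/(du\,dv)$ on the punctured discs. The Serre pairing is the sum of residues, hence
\[
\bar A_\Sigma(\eta_1,\eta_2,\eta_3)=\sum_{\alpha\in R}\Res_\alpha\frac{\eta_1\eta_2\eta_3}{du\,dv},
\]
which is the restriction of \eqref{Ares}.
\end{proof}

\section{Deformations along the leaves}\label{sec:def}

\subsection{The differential $\Theta$}
At $q\in\Sigma-R$ the foliation is transverse to $\Sigma$. By the implicit function theorem, for $s\in\cb$ close to $[\Sigma]$, the curve $\Sigma_s$ meets the local leaf through $q$ in one point $\psi_s(q)$ near $q$. This point depends holomorphically on $(q,s)$. In FD coordinates $u\circ\psi_s=u$, and we set
\[
\Theta=\psi_s^*(v\,du)-v\,du=(v\circ\psi_s-v)\,du .
\]
A change of coordinates \eqref{FD} adds $h(u)f'(u)\,du$ to $v\,du$ and so leaves $\Theta$ unchanged. Thus $\Theta$ is a holomorphic family of differentials, defined on a neighbourhood of $(\Sigma-R)\times\{[\Sigma]\}$ in $(\Sigma-R)\times\cb$. It vanishes at $s=[\Sigma]$.

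\begin{lemma}\label{periods}
For every cycle $\gamma\subset\Sigma-R$ and all $s$ near $[\Sigma]$, we have $\oint_\gamma\Theta=\oint_\gamma[\theta]$.
\end{lemma}

\begin{proof}
Let $\partial$ be a tangent vector to $\cb$ at $s$. The normal field that it induces on $\Sigma_s$ is represented by $\partial\psi_s=\partial(v\circ\psi_s)\,\partial_v$. Since \eqref{ext} sends $\partial_v$ to $du$, we get $\psi_s^*\phi(\partial)=\partial\Theta$, and therefore
\[
\partial\oint_\gamma\Theta=\oint_{\psi_s(\gamma)}\phi(\partial).
\]
The cycles $\psi_s(\gamma)$ are parallel for the Gauss--Manin connection, and every homology class has a representative in $\Sigma-R$. So the periods of $\Theta$ define a solution of \eqref{cohtheta}, and that solution is unique.
\end{proof}

This also proves that $[\theta]$ exists, and gives $\oint_{a_i}\Theta=z^i$. Expand $\Theta=\sum_{n\geq1}\Theta_n$ in homogeneous polynomials in $z$. Their coefficients are holomorphic differentials on $\Sigma-R$.

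\begin{proposition}\label{equal}
The Taylor series of $\Theta$ is $\theta$.
\end{proposition}

\begin{proof}
Fix $\alpha\in R$. A local equation of $\Sigma$ has a double zero on the leaf $u=0$. By the Weierstrass preparation theorem, the curves $\Sigma_z$ are given near $\alpha$ by
\[
P(u,v,z)=v^2-s_1(u,z)\,v+s_2(u,z)=0,
\]
with $s_1$ and $s_2$ holomorphic near the origin.

Take $q\in\Sigma$ close to $\alpha$ with $q\neq\alpha$, and then take $z$ small. The points $\psi_z(q)$ and $\psi_z(\sigma q)$ are distinct points of $\Sigma_z$ on the leaf $u=u(q)$. Their $v$-coordinates are $y(q)$ and $y(\sigma q)$, where $y=v+\Theta/du$. These are therefore the two roots of $P(u(q),\cdot,z)$, and \eqref{identity} becomes
\begin{equation}\label{equation}
\Theta-Q(\Theta)=-P(u,v,z)\big|_\Sigma\ \frac{du}{v-\sigma^*v}.
\end{equation}
The right hand side is holomorphic near $(\alpha,0)\in\Sigma\times\cb$. Taking the part of degree $n$ in $z$, we see that
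\[
\Theta_n-\sum_{k=1}^{n-1}Q(\Theta_k,\Theta_{n-k})
\]
extends holomorphically across $\alpha$. Since $Q$ maps $W\times W$ to $W$, induction on $n$ shows that $\Theta_n$ is meromorphic and residueless at each $\alpha$. So its coefficients lie in $G_\Sigma$, and $\Pi\Theta=\Pi Q(\Theta)$. Now \eqref{cauchy} and Lemma~\ref{periods} give $\Theta=z^i\omega_i+\Pi Q(\Theta)$, and Proposition~\ref{fixed} gives $\Theta=\theta$.
\end{proof}

\subsection{Periods and the Donagi--Markman cubic}

\begin{proof}[Proof of Theorem~\ref{thetathm}(2) and Corollary~\ref{taucor}]
Taylor expansion commutes with integration over a compact cycle in $\Sigma-R$. By Proposition~\ref{equal} and Lemma~\ref{periods}, each period of $\theta$ is the Taylor series of the corresponding period of $[\theta]$. For the corollary, \eqref{cohtheta} gives $\tau_{ij}=\frac{\partial}{\partial z^j}\oint_{b_i}[\theta]$. Differentiate \eqref{theta} and use $\oint_{b_i}=-2\pi\ii\oint_{\hat b_i}$.
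\end{proof}

\begin{proof}[Proof of the second assertion of Theorem~\ref{main}]
By \eqref{degree} and \eqref{A}, we have $\theta_2=\frac12z^iz^jA_\Sigma(\omega_i,\omega_j)$. Take cohomology classes and apply Theorem~\ref{thetathm}(2) and \eqref{cohtheta}. At $[\Sigma]$ this gives
\[
[A_\Sigma(\omega_i,\omega_j)]=\GM_{\partial/\partial z^i}\GM_{\partial/\partial z^j}[\theta]=\GM_{\partial/\partial z^i}[\omega_j].\qedhere
\]
\end{proof}

Taking the $b_k$-period of the last equation, and using \eqref{bilinear} and \eqref{Ares}, we obtain
\[
\frac{\partial\tau_{jk}}{\partial z^i}=-2\pi\ii\sum_{\alpha\in R}\Res_\alpha\frac{\omega_i\omega_j\omega_k}{du\,dv}.
\]
For $X=T^*C$ this is the residue formula of Baraglia and Huang \cite{BH}, with the same constant.

\begin{remark}\label{signs}
The signs can be checked on the local family $v^2=u+z$, with $u=t^2$ and $v=t$ on $\Sigma$. Here
\[
\Theta=\bigl(\sqrt{t^2+z}-t\bigr)\,2t\,dt=z\,dt-\frac{z^2\,dt}{4t^2}+\cdots,
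\]
and the quadratic term is $Q(z\,dt)$, as \eqref{degree} requires.

The December 2020 version of \cite{CNST} uses the kernel \eqref{kernel} and the series \eqref{theta}. However, it writes the constraints with $v-\eta/du$ and takes the variation of $v\,du$ to be $-\phi$. Those constraints force the polar term $+z^2dt/4t^2$, so one of the two conventions has to change. We have kept the kernel and the series. To keep the other convention, apply our results to $(X,-\Omega_X)$ with FD coordinates $(u,-v)$. This gives Theorems~\ref{thetathm} and~\ref{main} with $\phi$ and $\LKS$ exactly as in \cite{CNST}, and with $K$ replaced by $-K$. Finally, the constant in Corollary~\ref{taucor} is printed there as $-2\pi\ii$. The value $2\pi\ii$ is the one that follows from \eqref{theta}, and it agrees with \cite{BH}.
\end{remark}

\end{document}
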